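# Characteristic maps of Clifford sphere bundles from Pythagoras' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian, Tang and Yan computed the characteristic map of the vector bundle attached to a symmetric Clifford system $P_0,\dots,P_m$ for $m=4,8$, and determined when its sphere bundle has a cross-section. We give short proofs of both results. The trivializations are oblique projections, which are isometries by Pythagoras' theorem, and the characteristic map is read off from two linear equations. Both proofs work for every $m$.

## 1. Introduction

In a suitable orthonormal basis, a symmetric Clifford system on $\mathbb R^{2l}$ has the form [FKM]

$$
P_0=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
P_1=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad
P_{1+\alpha}=\begin{pmatrix}0&E_\alpha\\-E_\alpha&0\end{pmatrix},
$$

where $E_1,\dots,E_{m-1}$ are anticommuting skew-symmetric orthogonal operators on $V=\mathbb R^l$. Thus $V$ is a module over the Clifford algebra $\mathcal C_{m-1}$, and $l=k\delta(m)$, where $\delta(m)$ is the dimension of an irreducible module.

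Let $A$ be the Euclidean space with orthonormal basis $I,E_1,\dots,E_{m-1}$, and write $a\cdot v$ for its action on $V$. The Clifford relations give

$$
\langle a\cdot v,a\cdot w\rangle=|a|^2\langle v,w\rangle,\qquad
\langle a\cdot v,b\cdot v\rangle=\langle a,b\rangle|v|^2. \tag{1}
$$

Let $\eta$ be the vector bundle over the unit sphere $S(V)$ with fibres
$$\eta_z=(A\cdot z)^\perp .$$
Its sphere bundle $S(\eta)$ is diffeomorphic to the focal submanifold $M_+$ of the associated OT-FKM isoparametric family.

Fix $N\in S(V)$ and put $U=\eta_N=\eta_{-N}$. Let $\psi_\pm(z):U\to\eta_z$ be isometric trivializations over the closed hemispheres centred at $\pm N$. The corresponding *characteristic map* of $\eta$ is $\chi(z)=\psi_+(z)^{-1}\psi_-(z)$, defined on the equator $z\perp N$.

### Known results

Let $\mathbb F=\mathbb H$ or $\mathbb O$. For $X,W\in\mathbb F^{k-1}$, $a\in\mathbb F$ and $0\le p\le k-1$, put

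$$
\langle X,W\rangle_p=\sum_{i\le p}x_i\bar w_i+\sum_{i>p}w_i\bar x_i,\qquad
a*_pW=(aw_1,\dots,aw_p,\bar aw_{p+1},\dots,\bar aw_{k-1}).
$$

Our main aim is a simple proof of the following theorem.

**Theorem 1** (Qian–Tang–Yan [QTY, Theorem 1]). *Let $m=\dim\mathbb F\in\{4,8\}$, and suppose $\operatorname{Tr}(P_0\cdots P_m)=-2m(2p-k+2)$ with $0\le p\le k-1$. In suitable orthonormal coordinates $V=\mathbb F^k$, the characteristic map $\chi:S^{mk-2}\to \mathrm{SO}(mk-m)$ of $\eta$ is*

$$
\chi(z)X=X-2\big(\langle X,W\rangle_p(1+z_k)^{-2}\big)*_pW,
$$

*where $z=(W,z_k)$, $\operatorname{Re}z_k=0$ and $X\in\mathbb F^{k-1}$.*

This extends Steenrod's formulas for the real, complex and quaternionic Stiefel manifolds [St, §§23–24]. Qian, Tang and Yan deduce that $S(\eta)$ has a cross-section if and only if $k-2-2p$ is divisible by $24$ (for $m=4$) or by $240$ (for $m=8$) [QTY, Propositions 1 and 2]. The case of $V_2(\mathbb H^k)$ is due to James [Ja]. The separate results of [QTY] on harmonic maps and curvature are not treated here.

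The only earlier proof of Theorem 1 that I know is the original one. It writes down formulas for $\psi_\pm$, checks by separate quaternionic and octonionic calculations that they take values in $\eta$ and preserve length, and then composes them. The cross-section criterion is obtained there by deforming a column of $\chi$ into a Hopf construction through case-dependent homotopies. That argument also uses relations between conjugation and left multiplication in $\pi_3\mathrm{SO}(5)$ and $\pi_7\mathrm{SO}(9)$.

### What is new

Our proof needs no formula for $\psi_\pm$, and so none of those verifications. Using only (1), it gives the following result.

**Theorem 2.** *Let $m$ be arbitrary. For a unit vector $z\perp N$, define linear maps $B:A\to U$ and $C:A\to A$ by the orthogonal decomposition*
$$a\cdot z=Ba+(Ca)\cdot N .$$
*Then $\eta$ has the characteristic map*
$$\chi(z)=I-2B(1+C)^{-2}B^*.$$

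Theorem 1 is this formula written in coordinates. Both theorems are proved in Section 2.

Section 3 is independent of Section 2. It reproves the cross-section criterion without explicit homotopies and extends it to all $m$. When $4\mid m$, put
$$q=\frac{\operatorname{Tr}(P_0\cdots P_m)}{2\delta(m)},$$
and let $d_m$ be the denominator of $\beta_{m/2}/m$, where $\beta_2=\frac16$, $\beta_4=-\frac1{30},\dots$ are the Bernoulli numbers. Thus $d_4=24$ and $d_8=240$, and $q=k-2-2p$ in the setting of Theorem 1.

**Theorem 3.** *Assume $l\ge m+2$, as for every OT-FKM family.*

1. *If $m\equiv0\pmod 4$, then $S(\eta)$ has a cross-section if and only if $d_m\mid q$.*
2. *If $m\equiv1,2\pmod 8$, it has one if and only if $k$ is even.*
3. *If $m\equiv3,5,6,7\pmod 8$, it always has one.*

To my knowledge, Theorems 2 and 3 have not been stated before for general $m$, although the linear sections that occur in Theorem 3 are classical.

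Two ideas are borrowed. The map in Lemma 4 is a restriction of the generalized Householder transformation of numerical linear algebra (see [HS, §3.1]). Lemma 5 adapts Woodward's comparison of Stiefel manifolds with function spaces [Wo], which follows the approach of James and Atiyah [Ja, At].

## 2. The characteristic map

**Lemma 4.** *Let $v,w\in V$ be unit vectors with $v+w\ne0$. Then $A\cdot(v+w)$ is a complement of both $\eta_v$ and $\eta_w$, and projection along it is an isometry $\eta_v\to\eta_w$.*

*Proof.* For $a\neq0$, (1) gives
$$\langle a\cdot(v+w),a\cdot w\rangle=|a|^2(1+\langle v,w\rangle)>0.$$
So the $m$-dimensional space $A\cdot(v+w)$ is a complement of $\eta_w$, and by symmetry of $\eta_v$.

If $X\in\eta_v$ projects to $Y\in\eta_w$, then $X-Y=a\cdot(v+w)$ for some $a$. That is,
$$X-a\cdot v=Y+a\cdot w .$$
Both sides are orthogonal sums, so $|X|^2+|a|^2=|Y|^2+|a|^2$. ∎

**Proof of Theorem 2.** For $z\ne\mp N$, let $\psi_\pm(z):U\to\eta_z$ be the projection along $A\cdot(z\pm N)$. These subspaces vary continuously with $z$, so by Lemma 4 the maps $\psi_\pm$ are isometric trivializations.

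Now let $z\perp N$. By (1), $\langle Ca,a\rangle=\langle a\cdot z,a\cdot N\rangle=0$. Hence $C$ is skew-symmetric and $1+C$ is invertible.

Let $X\in U$. By the definition of the two projections, there are $a,b\in A$ with

$$
Y:=\psi_-(z)X=X-a\cdot(z-N),\qquad \chi(z)X=Y+b\cdot(z+N).
$$

Since $Y\in\eta_z$, for every $t\in A$ we have
$$0=\langle Y,t\cdot z\rangle=\langle X,Bt\rangle-\langle a,t\rangle+\langle a,Ct\rangle .$$
Therefore
$$(1+C)a=B^*X. \tag{2}$$

The vector $\chi(z)X=X-(a-b)\cdot z+(a+b)\cdot N$ lies in $U$, so its component in $A\cdot N$ vanishes. This says $C(a-b)=a+b$, or
$$(1+C)(a-b)=2a. \tag{3}$$

Its component in $U$ is $X-B(a-b)$. By (2) and (3), this equals $X-2B(1+C)^{-2}B^*X$. ∎

**Proof of Theorem 1.** Identify $A$ with $\mathbb F$ by sending $I$ to $1$ and the $E_\alpha$ to the imaginary units. By the classification of Clifford modules [ABS], $\mathcal C_{m-1}$ has exactly two irreducible modules:
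$$\mathbb F_+:\ a\cdot x=ax,\qquad\qquad \mathbb F_-:\ a\cdot x=\bar ax .$$
With the units suitably ordered, $\omega=E_1\cdots E_{m-1}$ acts on $\mathbb F_\pm$ as $\mp1$.

Write $V$ as an orthogonal sum $\mathbb F_+^{k_+}\oplus\mathbb F_-^{k_-}$. The product $P_0\cdots P_m=\operatorname{diag}(\omega,\omega)$ has trace $-2m(k_+-k_-)$, so the hypothesis says $k_+=p+1$. We may therefore use the coordinates of [QTY], in which
$$a\cdot(W,z_k)=(a*_pW,\ az_k).$$

Take $N=(0,\dots,0,1)$. Then $U=\mathbb F^{k-1}$, the equator is $\operatorname{Re}z_k=0$, and

$$
Ba=a*_pW,\qquad Ca=az_k,\qquad B^*X=\langle X,W\rangle_p .
$$

The last formula follows from the standard identities $\langle x,aw\rangle=\langle x\bar w,a\rangle$ and $\langle x,\bar aw\rangle=\langle w\bar x,a\rangle$. Any two elements of $\mathbb F$ generate an associative subalgebra, so $(1+C)^{-2}a=a(1+z_k)^{-2}$. Theorem 2 now gives the stated formula.

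Finally, the equator is connected and $\chi(z)=I$ when $W=0$. Hence $\chi$ takes values in $\mathrm{SO}(U)$. ∎

## 3. Cross-sections

For $m=1$ we have $\eta=TS^{l-1}$, and Theorem 3 is the hairy ball theorem. Assume from now on that $m\ge2$ and $l\ge m+2$.

Let $\rho:S(A)\to\mathrm{SO}(V)$ be the inclusion, and let $G$ be the space of continuous maps $S(V)\to S(V)$. We use three classical facts.

* **Freudenthal's theorem.** Suspension $\pi_i(S^n)\to\pi_{i+1}(S^{n+1})$ is bijective for $i\le2n-2$.
* **The $J$-homomorphism.** For $l\ge m+2$, we have $\pi_{m-1}\mathrm{SO}(l)\cong\pi_{m-1}\mathrm{SO}$ and $\pi_{m-1}(G,\mathrm{id})\cong\pi^s_{m-1}$. The inclusion $\mathrm{SO}(l)\subset G$ induces the stable $J$-homomorphism, which is given up to sign by the Hopf construction (see [At]). In particular, $\rho$ is null-homotopic in $G$ if and only if $J[\rho]=0$.
* **The Hopf maps.** The Hopf constructions on the multiplications of $\mathbb H$ and $\mathbb O$ generate $\pi_3^s=\mathbb Z/24$ and $\pi_7^s=\mathbb Z/240$ [To].

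**Lemma 5.** *If $S(\eta)$ has a cross-section, then $J[\rho]=0$. The converse holds if $l\ge2m+2$.*

*Proof.* Let $D$ be the unit disc of $A$. Let $\mathcal E\to S(V)$ be the fibration with fibres
$$\mathcal E_z=\{h:D\to S(V)\ \mid\ h(a)=a\cdot z\text{ for }|a|=1\}.$$
It is a pullback of the restriction fibration $\operatorname{Map}(D,S(V))\to\operatorname{Map}(\partial D,S(V))$. A section of $\mathcal E$ is the same as an extension of $\rho$ to a map $D\to G$, so one exists if and only if $J[\rho]=0$.

There is a fibre-preserving map
$$j:S(\eta)\to\mathcal E,\qquad j(z,y)(a)=a\cdot z+\sqrt{1-|a|^2}\;y .$$
It carries sections to sections, which proves the first assertion.

For the converse, let $f:S^{l-2}\to S(U)=S^{l-m-1}$ represent the boundary of $[\mathrm{id}]\in\pi_{l-1}S(V)$ in the homotopy sequence of $S(\eta)$. By exactness and homotopy lifting, it suffices to show that $f$ is null-homotopic.

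The fibre $\mathcal E_N$ is path connected, because $\pi_m(S^{l-1})=0$. Since $\mathcal E$ has a section, its boundary homomorphism is zero. By naturality, $jf\simeq jf_0$ in $\mathcal E_N$, where $f_0$ is a constant map to $S(U)$.

Any map $g:S^{l-2}\to\mathcal E_N$ defines a map
$$\hat g:S(A\oplus\mathbb R^{l-1})\to S(V),\qquad \hat g\big(a,\sqrt{1-|a|^2}\;x\big)=g(x)(a).$$
This is well defined because $g(x)(a)$ does not depend on $x$ when $|a|=1$. Homotopies of $g$ give homotopies of $\hat g$. For $g=jf$ the formula reads $(a,rx)\mapsto a\cdot N+rf(x)$, which is the $m$-fold suspension $\Sigma^mf$.

Thus $\Sigma^mf\simeq\Sigma^mf_0$ is null-homotopic. The hypothesis $l\ge2m+2$ is equivalent to $l-2\le2(l-m-1)-2$, so $f$ is null-homotopic by Freudenthal's theorem. ∎

**Proof of Theorem 3 for $m=4,8$.** On $V=\mathbb F_+^{k_+}\oplus\mathbb F_-^{k_-}$, the operator $\rho(a)$ is block diagonal. It has $k_+$ blocks equal to left multiplication $L_a$, and $k_-$ blocks equal to $L_{\bar a}=L_a^{-1}$. Pointwise multiplication induces addition in $\pi_{m-1}\mathrm{SO}$, so
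$$J[\rho]=(k_+-k_-)J[L]=-q\,J[L].$$
Up to sign, $J[L]$ is the class of the Hopf map, which has order $d_m$. By Lemma 5, the condition $d_m\mid q$ is necessary.

Conversely, suppose $d_m\mid q$. If $q\neq0$, then $l=km\ge|q|m\ge24m$, and Lemma 5 gives a section. If $q=0$, then $V$ is a sum of copies of $\mathbb F_+\oplus\mathbb F_-$. Applying $(x,y)\mapsto(y,-x)$ in each copy gives a section, since $\langle ax,y\rangle-\langle\bar ay,x\rangle=0$. ∎

This proves Propositions 1 and 2 of [QTY]. (In the excluded case $k=1$, the bundle $S(\eta)$ is empty and $q=-1$, so the criterion still holds.) For $p=k-1$ we have $q=-k$ and $\eta_z=\{w:\sum w_i\bar z_i=0\}$. In particular, $V_2(\mathbb O^k)\to S^{8k-1}$ has a cross-section if and only if $240\mid k$.

**Proof of Theorem 3 for the remaining $m$.** We use two further published results, which were not needed above.

* **Atiyah–Bott–Shapiro** [ABS, §5 and Theorem 11.5]. In the three cases of Theorem 3, the group $\pi_{m-1}\mathrm{SO}$ is $\mathbb Z$, $\mathbb Z/2$ and $0$, and $[\rho]$ is $\pm q$, $k\bmod2$ and $0$, respectively. Moreover, $[\rho]=0$ exactly when $V$ extends to an orthogonal $\mathcal C_m$-module.
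* **Adams and Quillen** [Ad, Qu]. The map $J:\pi_{m-1}\mathrm{SO}\to\pi^s_{m-1}$ is injective for $m\equiv1,2\pmod8$. For $4\mid m$ its image has order $d_m$, which is a multiple of $24$.

In each case, therefore, the condition in Theorem 3 says exactly that $J[\rho]=0$. It is necessary by Lemma 5.

Conversely, let $J[\rho]=0$. If $[\rho]=0$, there is a further Clifford generator $E_m$ on $V$, and $z\mapsto E_mz$ is a section. Otherwise $4\mid m$ and $k\ge|q|\ge24$. Since $\delta(m)\ge m$ by (1), we get $l\ge24m$, and Lemma 5 gives a section. ∎

**Remark.** The conditions in Theorem 3 are also those under which the other focal submanifold $M_-$ is homotopy equivalent to $S^m\times S^{l-1}$ (see [Wa] and [QTY2, Theorem 2.1]). Hence $M_+\to S^{l-1}$ has a cross-section if and only if $M_-\simeq S^m\times S^{l-1}$.
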